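\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}{Proposition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ox}{\otimes}
\newcommand{\s}{\bar{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\qdeg}{qdeg}

\title{Divisibility of Lee's class: a short proof of invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c$ be a non-zero non-unit of an integral domain, and let $k_c(D)$ be the $c$-divisibility, modulo torsion, of Lee's class of a link diagram $D$. Sano proved that $\s_c = 2k_c(D) + w(D) - r(D) + 1$ is a link invariant, where $w$ is the writhe and $r$ counts Seifert circles. We give a proof that evaluates no Reidemeister map and treats all moves at once. Over $\ZZ[h^{\pm 1}]$, Lee's class generates the image of an idempotent that can be placed away from the move. The class is therefore preserved up to a unit $\pm h^j$, and the grading determines $j$. We also give short proofs of Sano's other two theorems, on the slice genus and on the coincidence with Rasmussen's invariant. The last of these is proved for all links.
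\end{abstract}

\section{Introduction}

Rasmussen's invariant $s$ \cite{Ras10} is obtained from Lee's deformation \cite{Lee} of Khovanov homology \cite{Kho00}, by measuring the filtration degree of a distinguished class $[\alpha(D)]$. Sano \cite{San20} measured its divisibility instead. For an element $c$ of an integral domain $R$ there is a link homology $H_c(D;R)$ containing $[\alpha(D)]$, and Lee's theory is the case $c=2$. Let $k_c(D)$ be the largest $k$ such that $c^k$ divides $[\alpha(D)]$ modulo torsion. Write $w(D)$ for the writhe and $r(D)$ for the number of Seifert circles. The main theorem of \cite{San20} is the following.

\begin{maintheorem}\label{thm:1}
Let $R$ be an integral domain and $c \in R$ a non-zero non-unit. The integer
\[
    \s_c(L) = 2k_c(D) + w(D) - r(D) + 1
\]
does not depend on the choice of a diagram $D$ of the link $L$.
\end{maintheorem}

The difficulty is to find what the isomorphism $\rho$ of a Reidemeister move does to $[\alpha(D)]$. In \cite[Appendix A]{San20}, which extends Rasmussen's calculations \cite{Ras10,Ras05}, the map $\rho$ is written out for each move. Cases are then distinguished by the orientations of the strands and by their connections outside the move, and explicit chains are found that bound the required differences. Sano and Sato \cite{SS} simplified the calculation by using the diagrammatic description of $\rho$, and Kim and Sano \cite{KS} gave a version for dotted cobordisms. To our knowledge, all existing proofs evaluate $\rho$ move by move.

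We replace the calculation by a characterization of Lee's class. Put $\Lambda = \ZZ[h^{\pm 1}]$. Each point $p$ of $D$ gives an idempotent $e_p$ on $H_h(D;\Lambda)$.

\begin{mainproposition}\label{mainprop}
Choose a point on each component of $D$. The product of the corresponding idempotents has image $\Lambda[\alpha(D)]$, which is free of rank one. \textup{(Proposition \ref{prop:line})}
\end{mainproposition}

If the points lie outside the disk where the move takes place, then $\rho$ commutes with the idempotents. So $\rho[\alpha(D)]$ is a unit multiple of $[\alpha(D')]$. Over a field this would say nothing about divisibility. But the units of $\Lambda$ are $\pm h^j$, and $j$ can be read off from $\qdeg \alpha(D) = w(D) - r(D)$. Substituting $c$ for $h$ gives Theorem \ref{thm:1}.

Apart from the construction of the complex, the only result used without proof is its Reidemeister invariance (Theorem \ref{thm:BN}), which makes no reference to Lee's class. In particular we do not need Lee's theorem on the structure of the homology.

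The same idempotents handle cobordisms, and we recover the second theorem of \cite{San20}. Here $g$ is the genus and $g_*$ is the slice genus.

\begin{maintheorem}\label{thm:2}
For $(R,c)$ as above, $\s_c$ is invariant under link concordance. Every knot $K$ satisfies $|\s_c(K)| \leq 2g_*(K)$, and a positive knot satisfies $\s_c(K) = 2g_*(K) = 2g(K)$.
\end{maintheorem}

The third theorem is proved in \cite{San20} for knots, through a special basis of the homology and a mirror formula, and the case of links is posed there as a question. We derive it for all links from the standard correspondence between graded $F[h]$-complexes and filtered complexes.

\begin{maintheorem}\label{thm:3}
Let $F$ be a field of characteristic different from $2$. Then $\s_h(L;F[h]) = s(L;F)$ for every link $L$.
\end{maintheorem}

The tools are known. The idempotents are the red and green projections of Bar-Natan and Morrison \cite{BM}; see also Wehrli \cite{Weh} and Gornik \cite{Gor}. That local maps respect decompositions by colors is familiar in deformed $\mathfrak{sl}_N$ homology \cite{MWW}. In that setting Wu \cite[Proposition 5.9]{Wu} and Lobb \cite{Lob} showed that Reidemeister moves preserve the canonical generators up to non-zero complex scalars. The homotopy in Lemma \ref{lem:slide} goes back to Hedden and Ni \cite{HN}. Its present form, and the fact that $\rho$ commutes with basepoint actions, are in \cite[Section 3.1]{SS}. Determining a map up to sign from integrality and degree is the idea of the functoriality proofs in \cite{Kho06b} and \cite[Section 8]{BN}. Our contribution is to combine these tools over $\ZZ[h^{\pm1}]$, where they give the exact power of $c$ for every $(R,c)$.

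\subsection*{Outline}

Section 2 characterizes Lee's class and deduces its behavior under Reidemeister moves. Section 3 proves the three theorems in turn, and the proof of Theorem \ref{thm:1} ends in Section 3.1. Section 4 comments on the scope of the method.

\subsection*{Conventions}

Links are non-empty and oriented, and cobordisms are smooth and oriented. An \emph{edge} of a diagram is a connected component of the underlying plane curve with its crossings deleted. A \emph{point} of a diagram always lies on an edge. A chain map and the maps it induces are denoted by the same letter.

\section{Khovanov homology and Lee's class}

\subsection{The complex}

Let $R$ be a commutative ring and $c \in R$. Consider the Frobenius algebra $A = R[X]/(X^2 - cX)$, with multiplication $m$ and
\[
    \varepsilon(1) = 0, \quad \varepsilon(X) = 1, \qquad
    \Delta(1) = X \ox 1 + 1 \ox X - c\,(1 \ox 1), \quad \Delta(X) = X \ox X.
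\]
The two \emph{colors} $\ba = X$ and $\bb = X - c$ satisfy $\varepsilon(\ba) = \varepsilon(\bb) = 1$ and
\begin{equation}\label{eq:ab}
    \ba\bb = 0, \quad \ba^2 = c\,\ba, \quad \bb^2 = -c\,\bb, \quad
    \Delta(\ba) = \ba \ox \ba, \quad \Delta(\bb) = \bb \ox \bb.
\end{equation}

Let $C_c(D;R) = \bigoplus_s V(D,s)$ be the Khovanov complex of a diagram $D$ built from $A$, and let $H_c(D;R)$ be its homology. Here $s$ runs over the states (complete resolutions) of $D$, the module $V(D,s)$ has one tensor factor $A$ for each circle of $s$, and the differential $d$ is a signed sum of maps $m$ and $\Delta$. This complex is the base change of $C_h(D;\ZZ[h])$ along $h \mapsto c$, where $h$ is an indeterminate.

\begin{remark}\label{rem:roots}
In \cite{San20}, $H_c$ may be computed from any algebra $R[X]/((X-u)(X-v))$ with $v - u = c$, with the same formulas for $\varepsilon$ and with colors $X-u$ and $X-v$. The substitution $X \mapsto X - u$ is an isomorphism from $A$ to this algebra. It preserves the colors and the counit, hence also the comultiplication. So our choice of $A$ loses no generality.
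\end{remark}

The complex has a basis of \emph{enhanced states}, the tensor products of $1$'s and $X$'s. For such an element $x \in V(D,s)$ put
\[
    \qdeg x = \#\{\text{factors } 1\} - \#\{\text{factors } X\} + |s| + n^+ - 2n^-,
\]
where $|s|$ counts the $1$-resolutions and $n^\pm$ count the positive and negative crossings. The homological degree of $x$ is $|s| - n^-$. With $\qdeg h = -2$, the differential of $C_h(D;\ZZ[h])$ preserves $\qdeg$.

\begin{theorem}[{\cite[Theorems 1--3]{BN}, \cite[Proposition 6]{Kho06a}}]\label{thm:BN}
Let $D$ and $D'$ differ by a Reidemeister move in a disk $B$. There is a bigrading-preserving chain homotopy equivalence
\[
    \rho \colon C_h(D;\ZZ[h]) \longrightarrow C_h(D';\ZZ[h])
\]
whose components $V(D,s) \to V(D',s')$ are induced by linear combinations of cobordisms that are products outside $B \times [0,1]$.
\end{theorem}

For a point $p$ of $D$, let $X_p$ act on each $V(D,s)$ by multiplying the factor of the circle through $p$ by $X$. Since $m$ and $\Delta$ are maps of $A$-bimodules, $X_p$ commutes with the map of any cobordism containing the segment $\{p\} \times [0,1]$. Thus the $X_p$ are chain maps, they commute with one another, and
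\begin{equation}\label{eq:local}
    \rho X_p = X_p\, \rho \qquad \text{for } p \notin B.
\end{equation}

\subsection{Lee's class as the image of an idempotent}

Call a region of $D$ \emph{black} if a generic path from it to infinity meets $D$ an odd number of times. Give an edge the color $\ba$ if the region on its left is black, and the color $\bb$ otherwise. This coloring has two properties.

\begin{itemize}
\item[(C1)] Draw a crossing with both strands pointing upward. Then the two left ends have one color and the two right ends have the other. Indeed, the left ends have the western region on their left, while the right ends have the northern and southern regions on their left.
\item[(C2)] Changing $D$ inside a disk does not change the colors outside it, because the paths to infinity can avoid the disk.
\end{itemize}

By (C1), each Seifert circle has a single color.

\begin{definition}
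Let $s_0$ be the state whose circles are the Seifert circles. \emph{Lee's cycle} $\alpha(D) \in V(D,s_0)$ is the tensor product of their colors.
\end{definition}

This is the element used in \cite{San20}. It contains $X \ox \cdots \ox X$ with coefficient $1$. Since $|s_0| = n^-$, it has homological degree $0$, and over $\ZZ[h]$ it is homogeneous with
\begin{equation}\label{eq:deg}
    \qdeg \alpha(D) = w(D) - r(D).
\end{equation}

In the rest of this subsection we work over $\Lambda = \ZZ[h^{\pm1}]$ with $c = h$. By \eqref{eq:ab}, $\ba/h$ and $-\bb/h$ are orthogonal idempotents, and multiplication by them projects $A = \Lambda\ba \oplus \Lambda\bb$ onto its two summands. Let $e_p$ be multiplication at $p$ by the idempotent of the color of $p$:
\[
    e_p = \begin{cases}
        X_p/h & \text{if $p$ has color $\ba$,} \\
        1 - X_p/h & \text{if $p$ has color $\bb$.}
    \end{cases}
\]
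These are commuting idempotent chain maps, and each of them fixes $\alpha(D)$. For a finite set $P$ of points put $e_P = \prod_{p \in P} e_p$.

\begin{lemma}\label{lem:all}
If $P$ meets every edge, then $e_P$ projects $C_h(D;\Lambda)$ onto $\Lambda\alpha(D)$.
\end{lemma}

\begin{proof}
A state $s \neq s_0$ resolves some crossing against the orientation. By (C1) one of its circles contains edges of both colors, so $e_P$ vanishes on $V(D,s)$. On $V(D,s_0)$, it projects each tensor factor onto the span of the color of that circle.
\end{proof}

As $e_P$ is an idempotent chain map, $\Lambda\alpha(D)$ is a direct summand of the complex. It lies in a single homological degree, so its differential is zero. In particular $\alpha(D)$ is a cycle over $\Lambda$, hence over the subring $\ZZ[h]$, and hence for every $(R,c)$.

\begin{lemma}\label{lem:slide}
The action of $e_p$ on $H_h(D;\Lambda)$ depends only on the link component containing $p$.
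\end{lemma}

\begin{proof}
It suffices to compare points $p,q$ at opposite ends of a crossing. They have different colors by (C1), so
\[
    e_p - e_q = \pm (X_p + X_q - h)/h.
\]
Up to shifts, the complex is the cone of the saddle map $f$ from the $0$-resolution of this crossing to its $1$-resolution, with differential $(x,y) \mapsto (-dx,\, fx + dy)$. Let $g$ be the saddle map in the opposite direction and put $G(x,y) = (gy,0)$. Then
\[
    (dG + Gd)(x,y) = (gfx,\, fgy).
\]
In both resolutions, $p$ and $q$ lie on different local arcs. So on each state the composite of the two saddles is $\Delta m$ if $p,q$ lie on different circles, and $m\Delta$ if they lie on the same circle. These maps are multiplication by $\Delta(1)$ and by $m\Delta(1) = 2X - h$, respectively. Both equal $X_p + X_q - h$, so $e_p - e_q$ is null-homotopic.
\end{proof}

\begin{proposition}\label{prop:line}
If $P$ meets every link component, then $e_P$ projects $H_h(D;\Lambda)$ onto $\Lambda[\alpha(D)]$, and this module is free of rank one.
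\end{proposition}

\begin{proof}
By Lemma \ref{lem:slide} and $e_p^2 = e_p$, adding points to $P$ does not change $e_P$ on homology. So we may assume that $P$ meets every edge and apply Lemma \ref{lem:all}.
\end{proof}

\begin{proposition}\label{prop:RM}
For any Reidemeister move, $\rho[\alpha(D)]$ is a unit multiple of $[\alpha(D')]$ in $H_h(D';\Lambda)$.
\end{proposition}

\begin{proof}
No link component is contained in the disk $B$ of the move, so we can choose a set $P$ outside $B$ that meets every component. By \eqref{eq:local} and (C2) we have $\rho\, e_P = e_P\, \rho$. The isomorphism $\rho$ therefore maps the image $\Lambda[\alpha(D)]$ of $e_P$ onto $\Lambda[\alpha(D')]$, and it takes a generator to a generator.
\end{proof}

\subsection{Change of coefficients}

\begin{lemma}\label{lem:spec}
Let $\phi \colon C_h(D;\ZZ[h]) \to C_h(D';\ZZ[h])$ be a chain map that is homogeneous of q-degree $\delta$. Suppose that over $\Lambda$ it sends $[\alpha(D)]$ to a unit multiple of $[\alpha(D')]$. Define $j$ by
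\begin{equation}\label{eq:j}
    w(D) - r(D) + \delta = w(D') - r(D') - 2j.
\end{equation}
Then $j$ is an integer, and for every $(R,c)$ and all sufficiently large $n$,
\[
    c^n \phi[\alpha(D)] = \pm\, c^{n+j} [\alpha(D')] \quad \text{in } H_c(D';R).
\]
\end{lemma}

\begin{proof}
The unit is $\pm h^i$ for some $i \in \ZZ$. Since $[\alpha(D')] \neq 0$ over $\Lambda$, comparing degrees by \eqref{eq:deg} gives $i = j$. Thus $\phi\alpha(D) \mp h^j \alpha(D') = dy$ for some chain $y$ over $\Lambda$. Multiply by $h^n$ to clear denominators, and substitute $c$ for $h$.
\end{proof}

\section{The divisibility $k_c$ and the invariant $\s_c$}

From now on $R$ is an integral domain, and $c$ is a non-zero non-unit whenever we speak of divisibility.

\subsection{Definition and invariance}

For an element $z$ of an $R$-module $M$, put $k_c(z) = \sup\{k \geq 0 \mid z \in c^k M\}$. Homomorphisms do not decrease $k_c$. If $M$ is torsion-free, then $c^n z \in c^{n+k}M$ is equivalent to $z \in c^k M$, so $k_c(c^n z) = k_c(z) + n$.

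\begin{definition}[\cite{San20}]
Let $H_c(D;R)_f$ be $H_c(D;R)$ modulo torsion. Define $k_c(D)$ to be $k_c([\alpha(D)])$, computed in $H_c(D;R)_f$, and put
\[
    \s_c(D) = 2k_c(D) + w(D) - r(D) + 1.
\]
\end{definition}

These numbers are finite. To see this, let $P$ consist of one point on each edge, and let $\lambda(x)$ be the coefficient of $X \ox \cdots \ox X \in V(D,s_0)$ in $h^{|P|} e_P(x)$. The functional $\lambda$ is defined over $\ZZ[h]$, and it kills boundaries because $e_P d = d e_P = 0$. It induces a map $H_c(D;R)_f \to R$ sending $[\alpha(D)]$ to $c^{|P|}$. Hence $k_c(D) \leq |P|$.

\begin{lemma}\label{lem:ineq}
If $\phi$ is as in Lemma \ref{lem:spec}, then $\s_c(D) + \delta \leq \s_c(D')$.
\end{lemma}

\begin{proof}
Modulo torsion, Lemma \ref{lem:spec} gives $k_c(D) \leq k_c(\phi[\alpha(D)]) = k_c(D') + j$. Double this inequality and add \eqref{eq:j}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
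Let $D$ and $D'$ differ by a Reidemeister move. By Proposition \ref{prop:RM}, Lemma \ref{lem:ineq} applies to $\rho$ with $\delta = 0$, so $\s_c(D) \leq \s_c(D')$. The inverse move gives the opposite inequality.
\end{proof}

\subsection{Cobordisms}

\begin{proposition}\label{prop:cob}
Let $S \subset \RR^3 \times [0,1]$ be a cobordism from $L$ to $L'$, each of whose components meets $L$. Then $\s_c(L) + \chi(S) \leq \s_c(L')$.
\end{proposition}

\begin{proof}
Present $S$ by diagrams $D_0, \dots, D_N$, where up to planar isotopy each step is a Reidemeister move, a birth, a death or a saddle inside a disk. Let $\phi_i$ be the map from the complex of $D_{i-1}$ to that of $D_i$ given, respectively, by $\rho$, the unit, $\varepsilon$, or the saddle map. The composite $\phi = \phi_N \cdots \phi_1$ is defined over $\ZZ[h]$ and has q-degree $\chi(S)$. Put $\alpha_i = \alpha(D_i)$. By Lemma \ref{lem:ineq}, it is enough to show that $\phi[\alpha_0]$ is a unit multiple of $[\alpha_N]$ over $\Lambda$.

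Let $\pi_i$ be the projection of Proposition \ref{prop:line} for $D_i$. We first check that $\pi_i \phi_i [\alpha_{i-1}]$ is a unit multiple of $[\alpha_i]$. For a Reidemeister move this is Proposition \ref{prop:RM}. A birth adds a factor $1$, which $\pi_i$ turns into $\ba/h$ or $-\bb/h$. For a death use $\varepsilon(\ba) = \varepsilon(\bb) = 1$. The two arcs of an oriented saddle run in opposite directions on the two sides of one region, so they have the same color, and \eqref{eq:ab} gives $\phi_i \alpha_{i-1} = \alpha_i$ or $\pm h\alpha_i$.

It remains to show that
\[
    \pi_N \phi_N \cdots \pi_1 \phi_1 [\alpha_0] = \phi[\alpha_0].
\]
Write each $\pi_i$ as a product of commuting factors $e_p$. We may move the point of any factor along its link component, by Lemma \ref{lem:slide}. We may also move the factor across $\phi_i$, in either direction, when $p$ is outside the disk of that step, since $\phi_i$ then commutes with $X_p$ and (C2) applies. Within one step, these operations connect any two boundary circles of the same component of the surface. So they carry a factor to any link component, at any level, in the same component of $S$. By hypothesis we can carry every factor to $D_0$, where it fixes $[\alpha_0]$.
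\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We follow the usual deduction \cite{Ras10,San20}. If $D$ has no negative crossings, its complex vanishes in negative homological degrees. Then $H^0_c(D;R)$ is a submodule of the free module $V(D,s_0)$, in which $\alpha(D)$ has a coefficient equal to $1$. Hence $k_c(D) = 0$. In particular $\s_c$ vanishes on the unknot.

Now apply Proposition \ref{prop:cob} in both directions. A concordance gives $\s_c(L) = \s_c(L')$. A connected cobordism of genus $g_*(K)$ between $K$ and the unknot gives $|\s_c(K)| \leq 2g_*(K)$. Finally, let $D$ be a positive diagram of $K$, and let $\Sigma$ be the surface obtained from it by Seifert's algorithm. Since $\chi(\Sigma) = r(D) - w(D)$,
\[
    2g(K) \leq 2g(\Sigma) = w(D) - r(D) + 1 = \s_c(K) \leq 2g_*(K) \leq 2g(K). \qedhere
\]
\end{proof}

\subsection{Comparison with $s$}

Let $F$ be a field of characteristic different from $2$. Let $\cF^q \subset C_2(D;F)$ be the subcomplex spanned by the enhanced states of q-degree at least $q$. The degree $\qdeg y$ of a non-zero class $y \in H_2(D;F)$ is the largest $q$ such that $y$ has a representative in $\cF^q$. Remark \ref{rem:roots} with $(u,v) = (-1,1)$ identifies $C_2(D;F)$ with Lee's complex, and this identification preserves the filtration. Rasmussen's invariant, extended to links by Beliakova and Wehrli \cite{BW}, is
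\begin{equation}\label{eq:s}
    s(L;F) = \qdeg[\alpha(D)] + 1, \qquad [\alpha(D)] \in H_2(D;F).
\end{equation}
The class is non-zero, since $\lambda$ sends it to a power of $2$.

\begin{remark}
The invariant is also defined as the mean of $q_\pm = \qdeg[\alpha \pm \beta]$, where $\beta$ is $\alpha$ with the colors exchanged. We recall why this agrees with \eqref{eq:s}; see \cite{Ras10,BW,Par}. For Lee's algebra $F[X]/(X^2-1)$ the complex splits by q-degree modulo $4$, and $\alpha + \beta$ and $\alpha - \beta$ lie in different summands. The map $X_p$ exchanges these two cycles up to sign and lowers the filtration by at most $2$. Hence $|q_+ - q_-| = 2$, and $\qdeg[\alpha] = \min(q_+,q_-)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Write $C^{(q)}$ and $H^{(q)}$ for the parts of q-degree $q$ of $C_h(D;F[h])$ and of its homology $H$. Let $\sigma \colon C_h(D;F[h]) \to C_2(D;F)$ be the substitution $h \mapsto 2$, and put $q_0 = w(D) - r(D)$. Changing one resolution changes both $|s|$ and the number of circles by one, so all enhanced states have q-degree congruent to $q_0$ modulo $2$. We consider only degrees $q$ of this parity.

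An $F$-basis of $C^{(q)}$ consists of the elements $h^i x$, where $i \geq 0$ and $x$ is an enhanced state of degree $q + 2i$. So $\sigma$ restricts to an isomorphism of complexes
\begin{equation}\label{eq:rees}
    C^{(q)} \cong \cF^q.
\end{equation}
For $q \ll 0$ the right side is all of $C_2(D;F)$, so $\sigma$ is injective on $H^{(q)}$. It follows that a homogeneous class in $H$ is killed by $\sigma$ if and only if it is killed by a power of $h$. Moreover, $H$ is a finitely generated graded $F[h]$-module, so its torsion submodule is graded and consists of the classes killed by powers of $h$. Therefore, for every $k \geq 0$,
\begin{align*}
    k_h(D) \geq k
    &\iff [\alpha(D)] - h^k z \text{ is torsion for some } z \in H^{(q_0+2k)} \\
    &\iff \sigma[\alpha(D)] = 2^k \sigma z \text{ for some } z \in H^{(q_0+2k)} \\
    &\iff \qdeg \sigma[\alpha(D)] \geq q_0 + 2k,
\end{align*}
where the last step uses \eqref{eq:rees}. Thus Lee's class in $H_2(D;F)$ has degree $q_0 + 2k_h(D)$, and \eqref{eq:s} gives $s(L;F) = \s_h(L;F[h])$.
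\end{proof}

\section{Further remarks}

\subsection*{$\bullet$\quad Torsion}

Proposition \ref{prop:RM} and Lemma \ref{lem:spec} relate $\rho[\alpha(D)]$ and $[\alpha(D')]$ only up to classes killed by a power of $c$. This suffices for the three theorems, because $k_c$ is defined modulo torsion. The explicit calculation in \cite[Proposition 2.13]{San20} gives an identity in $H_c(D';R)$ itself, even for $c = 0$. That finer statement is used there for transverse invariants, and we do not reprove it.

\subsection*{$\bullet$\quad Characteristic two}

The proof of Theorem \ref{thm:3} uses only that $h$ is sent to a non-zero element of $F$. With $h \mapsto 1$ it shows, for every field and every link, that $\s_h(L;F[h]) - 1$ is the filtration degree of Lee's class in the filtered Bar-Natan homology $H_1(D;F)$. For knots, the coincidence with Rasmussen's invariant in all characteristics is due to Sano and Sato \cite[Theorem 2]{SS}.

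\end{document}
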